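# Time-fractional heat kernels on symmetric spaces: estimates uniform in the order, and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergara recently proved global two-sided estimates for the two fundamental kernels of $\partial_t^\alpha-\Delta$ on real hyperbolic space, with constants depending on $\alpha$. We prove global two-sided estimates whose constants are independent of $\alpha\in(0,1)$. They hold on every symmetric space of noncompact type, of any rank, and on $\mathbb R^n$. On spaces of noncompact type we also determine the exact asymptotics of both kernels as $x\to\infty$, with $t$ and $\alpha$ varying arbitrarily.

## 1. Introduction

Let $X$ be either $\mathbb R^n$ or a Riemannian symmetric space of noncompact type of dimension $n$. Fix $o\in X$. Let $p_s(x)$ be the heat kernel with pole $o$, let $r=d(o,x)>0$, and let $\rho^2$ be the bottom of the spectrum of $-\Delta$. Thus $\rho=(n-1)/2$ on $\mathbb H^n$ and $\rho=0$ on $\mathbb R^n$.

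For $0<\alpha<1$, the Caputo operator $\partial_t^\alpha-\Delta$ has a homogeneous kernel $Z$ and a Duhamel kernel $Y$. They are given by the standard subordination formulas (see [1, §2])
$$
Z=K_0,\qquad Y=\frac\alpha t K_1,\qquad K_j(t,x)=\int_0^\infty s^jp_s(x)\,\ell(t,s)\,ds .
$$
Here $\ell(t,s)=t^{-\alpha}M_\alpha(st^{-\alpha})$ is the density of the inverse stable clock, and $M_\alpha$ is the M-Wright function.

### 1.1 Previous results

The best previous result in negative curvature is due to Vergara [1]. On $\mathbb H^n$ he shows that $Z$ is comparable to

- a Euclidean profile when $t,r\le1$;
- $t^{-\alpha}$ times the Green function when $t>1$ and $r\le t^\alpha$;
- a saddle-point expression when $r>\max(1,t^\alpha)$.

He proves the analogous result for $Y$. His constants $c_{\alpha,n}$ and $C_{\alpha,n}$ depend on $\alpha$.

On $\mathbb R^n$, estimates are given in [11, 13] and exact asymptotics in [10]. Two-sided estimates on doubling spaces are given in [6, 7]. These results also keep the time operator fixed. The limit of $M_\alpha$ as $\alpha\to1$ is studied in [16], and upper bounds uniform in the index are proved for *space*-fractional kernels in [15].

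### 1.2 New results

Fix $j\in\{0,1\}$ and write $f(s)=s^jp_s(x)$. Put
$$
\varepsilon=1-\alpha,\qquad T=\frac{t^\alpha}{\alpha^\alpha\varepsilon^\varepsilon},\qquad A=\rho^2T,\qquad B=\frac{r^2}{4T},\qquad \xi=\sqrt A-\sqrt B .
$$
Then $t^\alpha\le T\le2t^\alpha$ and $2\sqrt{AB}=\rho r$. Let $w$ be the unique positive solution of
$$
w=1+\varepsilon\,(Bw^{-\varepsilon}-Aw^{\varepsilon}),
$$
and set
$$
s_*=Tw^\varepsilon,\qquad \sigma^2=w+\varepsilon^2(Aw^\varepsilon+Bw^{-\varepsilon}),\qquad \delta=\varepsilon+\frac{1+|\xi|}{1+\sqrt A}.
$$
**Throughout, the constants in $\asymp$ and $\lesssim$ depend only on $X$, and never on $\alpha$, $t$ or $x$.**

**Theorem 1.** Let $\alpha\in(0,1)$, $t>0$ and $x\ne o$.

(a) If $B\ge\max(A,1)$, then
$$
K_j(t,x)\asymp \frac{w\,e^{-w}}{\sigma\sqrt{1+\alpha w}}\;f(s_*). \tag{1}
$$

(b) If $B\le\max(A,1)$, then
$$
K_j(t,x)\asymp\frac{f(T)}{1+\varepsilon\sqrt A}+\frac{\varepsilon}{\delta^2\,T}\int_0^Tf(s)\,ds, \tag{2}
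$$
and in this region
$$
\int_0^Tf(s)\,ds\asymp
\begin{cases}
\sqrt r\,f\big(\tfrac r{2\rho}\big),&\rho r\ge2,\\[1mm]
\displaystyle\int_{r^2/8}^{\min(T,\rho^{-2})}s^{j-n/2}\,ds,&\rho r\le2 .
\end{cases} \tag{3}
$$

The heat kernel estimate (4) below makes these expressions explicit. For example, on $\mathbb H^n$ part (a) reads
$$
Z\asymp\frac{(1+r)(1+r+s_*)^{(n-3)/2}}{s_*^{n/2}}\,\frac{w}{\sigma\sqrt{1+\alpha w}}\,
\exp\Big(-\frac{(r+2\rho s_*)^2}{4s_*}-w\Big).
$$

Uniformity in $\alpha$ cannot be obtained by tracking the constants in [1], because the profile itself must change. On $\mathbb H^n$, for $r=1$ and $t\ge1$, Theorem 1 gives
$$
Z\asymp T^{-3/2}e^{-\rho^2T}+\frac{1-\alpha}{T}.
$$
So the constants for $Z$ in [1] necessarily satisfy $C_{\alpha,n}/c_{\alpha,n}\gtrsim(1-\alpha)^{-1}$. By contrast, as $\alpha\to1$ with $(t,x)$ fixed, the right sides of (1) and (2) tend to constant multiples of $t^jp_t(x)$.

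The next theorem replaces comparability by an asymptotic equality with a rate.

**Theorem 2.** There is $\sigma_0=\sigma_0(X)$ such that, whenever $\sigma\ge\sigma_0$,
$$
K_j(t,x)=\frac{\sqrt{2\pi}\,\varepsilon s_*}{\sigma}\,f(s_*)\,\ell(t,s_*)\Big(1+O\Big(\frac{\log^2\sigma}{\sigma^2}\Big)\Big).
$$
The implied constant depends only on $X$. On $\mathbb H^n$ and $\mathbb R^n$ the error is $O(\sigma^{-2})$. In particular, $Y/Z$ equals $\alpha s_*/t$ up to the same relative error.

The definition of $\sigma$ gives $\sigma^2\ge\varepsilon^2\rho r$ and $\sigma^2\ge(\varepsilon^2B)^{1/(1+\varepsilon)}$. For fixed $\alpha$, Theorem 2 therefore applies whenever $\rho r+r^2/t^\alpha\to\infty$. This includes directions along the walls of the Weyl chamber.

If $\rho r\to\infty$ and $\sigma$ stays bounded, then $\alpha\to1$, and two further regimes appear. Let $\mathbf e$ be a standard exponential variable, and let $U$ be independent of $\mathbf e$ and uniform on $(0,1)$. Define
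$$
V_1=\log\mathbf e-\sum_{k\ge1}\frac{(2k+1)\zeta(2k)}{k}\,U^{2k},\qquad \Omega(b,c)=\mathbb E\,e^{bV_1-cV_1^2}.
$$

**Theorem 3.** Let $X$ be of noncompact type. Let $(\alpha,t,x)$ run through a sequence along which $r\to\infty$ and $\sigma$ is bounded.

(a) If $\xi$ is bounded above, then
$$
K_j\sim f(T)\;\Omega\big(\varepsilon(B-A),\,\varepsilon^2\sqrt{AB}\big).
$$

(b) If $\xi\to+\infty$, then
$$
K_j\sim f(T)+\frac{\varepsilon T}{\big(T-\frac r{2\rho}\big)^2}\int_0^\infty f(s)\,ds .
$$

The last integral is the kernel of $(-\Delta)^{-j-1}$. Every sequence $(\alpha,t,x)$ with $x\to\infty$ has a subsequence along which either $\sigma\to\infty$ or one of the cases of Theorem 3 holds. So Theorems 2 and 3 give a complete list of the asymptotics at spatial infinity.

These theorems improve [1] in three ways: the constants are independent of $\alpha$, the rank is arbitrary, and the asymptotics are exact. To our knowledge, the uniformity in $\alpha$ is new even on $\mathbb R^n$.

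As in [1], we start from subordination and heat kernel bounds, and use a saddle point in the far region. The two new ingredients are a two-sided bound for $M_\alpha$ with absolute constants (Lemma 4) and a time-regularity bound for the heat kernel amplitude (Lemma 5).

## 2. Results used

**Heat kernel.** Let $X=G/K$ be of noncompact type, and let $H\in\overline{\mathfrak a^+}$ be the Cartan component of $x$, so that $|H|=r$. Let $\varphi_\lambda$ denote the spherical functions. Anker–Ji and Anker–Ostellari [2, 3] proved that, for all $s>0$ and $x\in X$,
$$
p_s(x)\asymp s^{-n/2}\,\varphi_0(x)\prod_{\beta}\big(1+s+\beta(H)\big)^{\frac{m_\beta+m_{2\beta}}2-1}\,e^{-\rho^2s-r^2/4s}. \tag{4}
$$
The product runs over the indivisible positive roots, and $m_\beta$ are the multiplicities. Moreover $\varphi_0(x)\asymp e^{-\boldsymbol\rho(H)}\prod_\beta(1+\beta(H))$, where $\boldsymbol\rho$ is the half-sum of the positive roots with multiplicity. On $\mathbb H^n$, (4) is the Davies–Mandouvalos estimate [9].

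We also use the spherical inversion formula
$$
e^{\rho^2s}p_s(x)=c_X\int_{\mathfrak a}e^{-s|\lambda|^2}\varphi_\lambda(x)\,|\mathbf c(\lambda)|^{-2}d\lambda,\qquad |\varphi_\lambda|\le\varphi_0,\quad\varphi_\lambda(o)=1. \tag{5}
$$
All these facts are collected in [4, §2].

Write $f(s)=a(s)\,e^{-\rho^2s-r^2/4s}$. By (4), or trivially on $\mathbb R^n$, there is $N=N(X)\geq 1$ such that
$$
a(se^u)\le Ne^{N|u|}a(s)\qquad(s>0,\ u\in\mathbb R). \tag{H}
$$
Our proof of (1) and (2) uses only (H), and its constants depend only on $N$. So (1) and (2) hold for every heat kernel satisfying (H). This includes Damek–Ricci spaces, where an estimate of the Davies–Mandouvalos form holds [5].

**The clock.** The function $\ell(t,\cdot)$ is the density of $(t/S_\alpha)^\alpha$, where $\mathbb Ee^{-\lambda S_\alpha}=e^{-\lambda^\alpha}$. By Kanter's factorization [14, Cor. 4.1], this variable has the law of
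$$
t^\alpha\,\mathbf e^{\varepsilon}\,\frac{\sin\pi U}{(\sin\alpha\pi U)^\alpha(\sin\varepsilon\pi U)^\varepsilon}.
$$
Since $\log\frac{\pi y}{\sin\pi y}=\sum_{k\ge1}\zeta(2k)y^{2k}/k$, this expression equals $Te^{\varepsilon V}$, where
$$
V=\log\mathbf e-h(U),\qquad h(y)=\frac1\varepsilon\sum_{k\ge1}\frac{\zeta(2k)}k\,c_k\,y^{2k},\qquad c_k=1-\alpha^{2k+1}-\varepsilon^{2k+1}.
$$
Let $g$ be the density of $V$. Then
$$
K_j=\mathbb E f(Te^{\varepsilon V}),\qquad g(v)=\varepsilon s\,\ell(t,s)\quad\text{for }s=Te^{\varepsilon v}. \tag{6}
$$
We have $0\le c_k/\varepsilon\le 2k+1$, and $c_k/\varepsilon\to2k+1$ as $\alpha\to1$. Hence $V\to V_1$ almost surely as $\alpha\to1$.

## 3. The clock density, uniformly in $\alpha$

Put
$$
\omega(z)=\Big(\varepsilon+\frac1{1+z}\Big)^2e^{-\varepsilon z},\qquad \omega_0(z)=\frac{\varepsilon^2e^{-\varepsilon z}}{(1-e^{-\varepsilon z})^2}.
$$
Note that $\omega\asymp\omega_0$ on $[1,\infty)$.

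**Lemma 4.** The following hold, with absolute constants in (i) and (ii).

(i) $g(v)\asymp e^{v-e^v}(1+\alpha e^v)^{-1/2}$ for $v\ge0$.

(ii) $g(-z)\asymp\omega(z)$ for $z\ge0$.

(iii) $g(-z)/\omega_0(z)\to1$ as $(\varepsilon,z)\to(0,\infty)$.

*Proof.* **Step 1: the law of $h(U)$.** Let $\gamma=\min(\alpha,\varepsilon)$, $\mu=(1-\gamma)^2$ and $d_k=1-\mu^k$. Then $1-\mu\asymp\alpha\varepsilon$ and $\gamma\le d_k\le2k\gamma$. Also
$$
c_k=d_k+\gamma(\mu^k-\gamma^{2k})\in[d_k,2d_k].
$$
Since $0<\zeta(2k)-1\le3\cdot4^{-k}$, we obtain
$$
d_k\le\zeta(2k)c_k\le4d_k,\qquad \zeta(2k)c_k-d_k\le12\gamma k4^{-k}+\gamma\mu^k .
$$
Compare $\varepsilon h$ term by term with
$$
Q(y)=\sum_{k\ge1}\frac{d_k}ky^{2k}=\log\frac{1-\mu y^2}{1-y^2}.
$$
This gives $\varepsilon h\asymp Q$, $\varepsilon h'\asymp Q'$, and
$$
0\le\varepsilon h-Q\le4\gamma+\gamma\log\frac1{1-\mu y^2}\le3,\qquad 0\le\varepsilon h'-Q'\lesssim\frac\gamma{1-\mu y^2}. \tag{7}
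$$
In particular $e^{\varepsilon h}\asymp e^Q$ and $e^{\varepsilon h}-1\asymp e^Q-1$. Direct computation gives
$$
e^Q-1=\frac{(1-\mu)y^2}{1-y^2},\qquad e^QQ'=\frac{2(1-\mu)y}{(1-y^2)^2}. \tag{8}
$$

Put $z=h(y)$ and $\tau=(e^{\varepsilon z}-1)/\varepsilon$. By (8),
$$
\tau\asymp\frac{\alpha y^2}{1-y^2},\qquad e^{\varepsilon z}h'(y)\asymp\frac{\alpha y}{(1-y^2)^2}.
$$
Hence $y^2\asymp\tau/(\alpha+\tau)$ and $1-y^2\asymp\alpha/(\alpha+\tau)$. The distribution function of $h(U)$ at $z$ is $y$, and its density is $q(z)=1/h'(y)$. Since $\tau\ge z$ always, and $\tau\asymp z$ for $z\le1$, we conclude that
$$
\mathbb P(h(U)\le z)\asymp\sqrt{\frac z{\alpha+z}}\quad(z>0),\qquad q(z)\asymp\frac{\alpha e^{\varepsilon z}}{\tau^2}=\alpha\,\omega_0(z)\quad(z\ge1). \tag{9}
$$

**Step 2: proof of (i).** The density of $\log\mathbf e$ is $g_0(v)=e^{v-e^v}\le e^{-|v|}$. Writing $h=h(U)$, we have
$$
g(v)=\mathbb E\,g_0(v+h)=e^{v-e^v}m(e^v),\qquad m(\lambda)=\mathbb E\,e^{h-\lambda(e^h-1)}. \tag{10}
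$$
Let $\lambda\ge1$. Restricting to $h\le1/\lambda$ and using (9) gives $m(\lambda)\gtrsim(1+\alpha\lambda)^{-1/2}$. Conversely, $h-\lambda(e^h-1)\le\frac12-\lambda h$, so
$$
m(\lambda)\lesssim\int_0^\infty e^{-z}\,\mathbb P(h\le z/\lambda)\,dz\lesssim\int_0^\infty e^{-z}\sqrt{\frac{1+z}{1+\alpha\lambda}}\,dz\lesssim(1+\alpha\lambda)^{-1/2}.
$$

**Step 3: proof of (ii).** Split $g(-z)=\int_0^\infty g_0(z'-z)q(z')\,dz'$ at $z'=1$. By (9),
$$
g(-z)\asymp e^{-z}+\alpha\int_1^\infty g_0(z'-z)\,\omega(z')\,dz' .
$$
Suppose $\alpha\ge\frac12$. Then $e^{-z}\lesssim\omega(z)$, and
$$
\omega(z')\le(1+|z'-z|)^2e^{|z'-z|/2}\,\omega(z)\qquad(z,z'\ge0). \tag{11}
$$
This gives the upper bound. The interval $[z+1,z+2]$ gives the lower bound.

Suppose $\alpha\le\frac12$. Then $\omega(z')\asymp e^{-\varepsilon z'}$. The term $e^{-z}$ and the range $[1,z+2]$ together contribute
$$
\asymp e^{-z}\Big(e^\alpha+\alpha\int_1^{z+2}e^{\alpha z'}dz'\Big)=e^{-z}e^{\alpha(z+2)}\asymp e^{-\varepsilon z}.
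$$
The range $z'\ge z+2$ contributes $\lesssim e^{-\varepsilon z}$.

**Step 4: proof of (iii).** Let $\varepsilon\to0$ and $z=h(y)\to\infty$. Then $\tau\to\infty$, so $y\to1$. Also $\gamma=\varepsilon$ and $1-\mu\sim2\varepsilon$. Put $M=\min\big(\frac1\varepsilon,\frac1{1-y^2}\big)$, which tends to infinity.

By (8), $\min(1,Q)\asymp\varepsilon M$. By (7),
$$
0\le\varepsilon z-Q\le\varepsilon(4+\log M)=o(\min(1,Q)),\qquad 0\le\varepsilon h'-Q'\lesssim(1-y^2)Q'.
$$
Now (8) yields $\tau\sim2/(1-y^2)$ and $e^{\varepsilon z}h'(y)\sim4/(1-y^2)^2\sim\tau^2$. Thus $q(z)\sim\omega_0(z)$.

Since $|(\log\omega_0)'(z)|\le\varepsilon+2/z$, it follows that $q(z+v)/\omega_0(z)\to1$ for each fixed $v$. In the convolution of Step 3, the range $z'\le1$ contributes $O(e^{-z})=o(\omega_0(z))$. On the remaining range, (9) and (11) justify dominated convergence in $v=z'-z$. ∎

We record three consequences. First, integrating (i) and (ii) gives
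$$
\mathbb P(|V|>z)\lesssim1/z\qquad(z>0). \tag{12}
$$
Second, on each half-line $m(e^v)$ is comparable to a function whose logarithm is $3$-Lipschitz. Third, differentiating under the expectation in (10) gives $|\partial_v^km(e^v)|\lesssim m(e^v/2)$ for $k=1,2$. Hence, for all real $v,y$,
$$
m(e^{v+y})\lesssim e^{3|y|}m(e^v),\qquad|\partial_v^km(e^v)|\lesssim m(e^v)\quad(k=1,2). \tag{13}
$$

## 4. Proof of Theorem 1

### 4.1 Two representations

**Centred at the saddle point.** Let $\Psi(v)=Ae^{\varepsilon v}+Be^{-\varepsilon v}+e^v-v$. This function is strictly convex, with minimum at $v_*=\log w$, and $\Psi''(v_*)=\sigma^2$. Put
$$
\Theta(y)=\Psi(v_*+y)-\Psi(v_*),\qquad R(y)=\frac{a(s_*e^{\varepsilon y})\,m(we^y)}{a(s_*)\,m(w)}.
$$
By (6) and (10),
$$
K_j=f(s_*)\,g(v_*)\int_{\mathbb R}R(y)e^{-\Theta(y)}dy. \tag{14}
$$
By (H) and (13),
$$
e^{-(N+3)|y|}\lesssim R(y)\lesssim e^{(N+3)|y|}. \tag{15}
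$$
Directly from the formula for $\Psi$, we have $\Theta''(y)\ge\sigma^2e^{-|y|}$, and
$$
\Theta(y)\ge\tfrac13\sigma^2\min(y^2,|y|),\qquad|\Theta^{(k)}(y)|\le\sigma^2e^{|y|}\quad(k\ge2). \tag{16}
$$

**Split at $s=T$.** Write $K_j=I_++I_-$, where $I_\pm$ is the contribution of $\pm V\ge0$ to (6). Set
$$
F(u)=e^{-u}f(Te^{-u}),\qquad W(u)=\varepsilon+\frac\varepsilon{(\varepsilon+u)^2},\qquad J=\int_0^\infty F=\frac1T\int_0^Tf .
$$
Lemma 4(ii), with $u=\varepsilon z$, gives
$$
I_-\asymp\int_0^\infty F(u)W(u)\,du .
$$
On $[0,\infty)$ the weight $W$ is decreasing and satisfies
$$
\varepsilon\le W\le\frac2\varepsilon,\qquad\int_0^\infty e^{-u}W\,du\le2,\qquad\int_0^\eta W\asymp\frac\eta{\varepsilon+\eta}\quad(0<\eta\le1). \tag{17}
$$

We have $f(Te^{-u})=a(Te^{-u})e^{-\psi(u)}$, where $\psi(u)=Ae^{-u}+Be^u$. If $A\ge B$, then $\psi(u)-\psi(0)$ is at least $2A(\cosh u-1)$ for $u\le0$, and at most this quantity for $u\ge0$. Hence, by (H), if $A\ge\max(B,1)$,
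$$
f(Te^{-u})\lesssim f(T)e^{-Au^2/2}\ \ (u\le0),\qquad f(Te^{-u})\gtrsim f(T)\ \ (0\le u\le A^{-1/2}). \tag{18}
$$
Symmetrically, if $B\ge\max(A,1)$,
$$
f(Te^{-u})\lesssim f(T)e^{-Bu^2/2}\ \ (u\ge0),\qquad f(Te^{-u})\gtrsim f(T)\ \ (-B^{-1/2}\le u\le0). \tag{19}
$$

### 4.2 Proof of (1)

By (17), (19) and the fact that $g\asymp1$ on $[0,1]$,
$$
I_-\lesssim f(T)\min\Big(1,\frac1{\varepsilon\sqrt B}\Big)\lesssim I_+ .
$$
So $K_j\asymp I_+$, and $I_+$ is the part $y\ge-v_*$ of (14).

Since $\Psi'(0)=\varepsilon(A-B)\le0$, we have $v_*\ge0$ and $\sigma\ge1$. Since $\Psi''\ge1$ on $[0,\infty)$, we have $\Theta(y)\ge y^2/2$ for $y\ge-v_*$. Averaging this with (16) gives
$$
\Theta(y)\ge\tfrac14y^2+\tfrac16\sigma^2\min(y^2,|y|)\qquad(y\ge-v_*).
$$
The first term absorbs the growth in (15), so $\int_{-v_*}^\infty Re^{-\Theta}\lesssim1/\sigma$. The interval $[0,1/\sigma]$ gives the reverse bound. Thus $K_j\asymp f(s_*)g(v_*)/\sigma$, and Lemma 4(i) gives (1).

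### 4.3 Proof of (2) when $A\le1$

Here $B\le1$ and $\delta\asymp1$. By (H) and Lemma 4(i),
$$
I_+\lesssim a(T)\int_0^\infty e^{Nv}g(v)\,dv\lesssim f(T).
$$
On $[0,1]$ we have $F\asymp f(T)$, and $\int_0^1W\asymp1$. On $[1,\infty)$ we have $W\asymp\varepsilon$. Hence $I_-\asymp f(T)+\varepsilon J$, which proves (2).

### 4.4 Proof of (2) when $A\ge\max(B,1)$

Put
$$
\eta=A^{-1/2},\qquad s_0=\frac r{2\rho},\qquad\theta=\xi\eta=1-\frac{s_0}T\in[0,1),\qquad u_0=-\log(1-\theta)\ge\theta .
$$
Then $\delta\asymp\varepsilon+\eta+\theta$, $\rho r=2A(1-\theta)$ and $\psi(u)=\rho r\cosh(u-u_0)$. If $\rho r\ge1$, then (H) gives
$$
F(u)\lesssim F(u_0)e^{-\rho r(u-u_0)^2/4}\ \ (u\in\mathbb R),\qquad F(u)\asymp F(u_0)\ \ \Big(|u-u_0|\le\frac2{\sqrt{\rho r}}\Big). \tag{20}
$$
In that case $J\asymp F(u_0)/\sqrt{\rho r}$.

By (18) and $g\le1$, we have $I_+\lesssim f(T)\min(1,\eta/\varepsilon)$. It therefore suffices to prove
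$$
\int_0^\infty FW\asymp\frac\eta{\varepsilon+\eta}\,F(0)+\frac\varepsilon{\delta^2}\,J. \tag{21}
$$

*Lower bound.* By (17) and (18), the interval $[0,\eta]$ gives the first term. If $\theta\ge\frac12$, then $\delta\asymp1$, and $W\ge\varepsilon$ gives the second term.

If $\theta\le\frac12$, then $A\le\rho r\le2A$ and $u_0\le2\theta$. On $[u_0,u_0+\eta]$ we have $W\gtrsim\varepsilon/\delta^2$. By (20), the integral of $F$ over this interval is $\gtrsim J$. This again gives the second term.

*Upper bound.* If $\varepsilon\ge\eta+\theta$, then $W\le2/\varepsilon\lesssim\varepsilon/\delta^2$ and we are done. Assume from now on that $\varepsilon\le\eta+\theta$.

Suppose $\xi\le4$, so that $\delta\asymp\eta$. Since $\psi(0)-\min\psi=\xi^2\le16$, we have $F\lesssim F(0)$ on $[0,\eta]$. On $[\eta,\infty)$ we have $W\lesssim\varepsilon/\delta^2$. The upper bound follows from (17).

Suppose $\xi\ge4$, so that $\delta\asymp\theta$. On $[0,\infty)$ we have $-\psi'\le A-B\le2A\theta$. On $[0,\theta/2]$ we have
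$$
-\psi'(u)=Ae^{-u}\big(1-e^{-2(u_0-u)}\big)\ge A\theta/4 .
$$
Recall that $A\theta^2=\xi^2$. The second bound gives $F(u)\lesssim e^{-\xi^2/16}F(u+\theta/4)$ on $[0,\theta/4]$. Thus, whenever $\xi\ge4$ and regardless of the size of $\varepsilon$,
$$
F\lesssim F(0)\ \text{ on }[0,\theta/\xi^2],\qquad\int_0^{\theta/4}F\lesssim e^{-\xi^2/16}J. \tag{22}
$$
Split the integral in (21) at $\theta/\xi^2$, which is at most $\eta$, and at $\theta/4$. This gives
$$
\int_0^\infty FW\lesssim F(0)\int_0^\eta W+\frac{\varepsilon\,\xi^4}{\theta^2}e^{-\xi^2/16}J+\frac\varepsilon{\theta^2}J .
$$
Since $\xi^4e^{-\xi^2/16}$ is bounded, (21) follows.

### 4.5 Proof of (3)

If $\rho r\ge2$, then $AB\ge1$, which forces $A\ge\max(B,1)$. By (20), $TJ\asymp s_0f(s_0)/\sqrt{\rho r}\asymp\sqrt r\,f(s_0)$.

If $\rho r\le2$, put $T_1=\min(T,\rho^{-2})$. Then $r^2\le4T_1$. By (4), $f(s)\asymp s^{j-n/2}e^{-r^2/4s}$ for $s\le T_1$, so the range $[r^2/8,T_1]$ gives the stated integral. The range $(0,r^2/8)$ contributes
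$$
\lesssim r^{2j+2-n}\lesssim\int_{r^2/8}^{r^2/4}s^{j-n/2}ds .
$$
If $T>T_1$, then $T_1=\rho^{-2}$, and $\int_{T_1}^\infty f\lesssim1\lesssim\int_{T_1/2}^{T_1}s^{j-n/2}ds$. This completes the proof of Theorem 1. ∎

## 5. Regularity of the heat kernel amplitude

Property (H) allows $a$ to oscillate, so it is not enough for exact asymptotics. We show that analyticity in time upgrades (4) to a derivative bound. The use of the Phragmén–Lindelöf theorem in the variable $1/s$ follows Coulhon and Sikora [8].

**Lemma 5.** Let $\Lambda(s)=2+\rho^2s+r^2/4s$. For $k=1,2$ and all $s>0$,
$$
|(s\partial_s)^ka(s)|\lesssim(\log\Lambda(s))^k\,a(s).
$$
On $\mathbb H^n$ and $\mathbb R^n$ the logarithmic factor can be omitted.

*Proof.* It suffices to treat $j=0$. On $\mathbb R^n$, $a$ is a multiple of a power of $s$ and the claim is immediate.

**Noncompact type.** Fix $s$ and write $\Lambda=\Lambda(s)$. Let $P(s)=e^{\rho^2s}p_s(o)$. By (5), $P$ is decreasing. By (4), it satisfies (H). Formula (5) also extends $a$ holomorphically to $\operatorname{Re}z>0$, with
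$$
|a(z)|\le\varphi_0(x)\,P(\operatorname{Re}z)\,|e^{r^2/4z}| .
$$
After increasing $N$, (4) gives $\varphi_0(x)P(s)\lesssim(1+r)^Na(s)\lesssim\Lambda^Na(s)$, because $\Lambda\ge2+\rho r$.

Consider
$$
\Phi(z)=\frac{a(s/z)}{(1+z)^{2N}a(s)},\qquad\operatorname{Re}z\ge1/\Lambda .
$$
In this half-plane $\operatorname{Re}(s/z)\ge s/(\Lambda|1+z|^2)$. The preceding bounds therefore give
$$
|\Phi(z)|\lesssim\Lambda^{2N}e^{\Lambda\operatorname{Re}z}.
$$
So $\Phi$ is of exponential type, and $|\Phi|\lesssim\Lambda^{2N}$ on the line $\operatorname{Re}z=1/\Lambda$. By (H), the same bound holds on the real half-line $[1/\Lambda,\infty)$. The Phragmén–Lindelöf theorem, applied in the two quadrants with vertex $1/\Lambda$, gives $|\Phi|\lesssim\Lambda^{2N}$ in the whole half-plane.

For complex $u$ with $|u|\le\frac14$ we have $\operatorname{Re}e^{-u}>\frac12\ge1/\Lambda$. Hence $|a(se^u)/a(s)|\lesssim\Lambda^{2N}$ on this disc. On its real diameter the same quantity is $\lesssim1$, by (H).

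In each half-disc, the harmonic measure of the semicircle seen from $u$ is $O(|u|)$ for $|u|\le\frac18$. The two-constants theorem therefore gives
$$
|a(se^u)/a(s)|\lesssim\Lambda^{C|u|}\qquad(|u|\le\tfrac18),
$$
with $C=C(X)$. The right side is bounded on $|u|\le1/(16\log\Lambda)$. Cauchy's estimates on that disc prove the claim.

**The case $\mathbb H^n$.** Let $\nu=\lfloor n/2\rfloor$ and $\phi(y)=(\operatorname{arcosh}y)^2$. In the variable $y$, the classical formulas for the heat kernel [9, 12] read
$$
e^{\rho^2s}p_s=c_ns^{-1/2}\int(-\partial_y)^\nu e^{-\phi(y)/4s}\,\pi_r(dy).
$$
Here $\pi_r$ is the unit mass at $\cosh r$ for odd $n$. For even $n$ it is $(y-\cosh r)^{-1/2}dy$ on $(\cosh r,\infty)$.

The function $\phi'(y)=2\int_0^\infty(y+\cosh v)^{-1}dv$ is completely monotone. By Faà di Bruno's formula, $e^{\phi/4s}(-\partial_y)^\nu e^{-\phi/4s}$ is therefore a polynomial in $1/s$ with nonnegative coefficients. Since $\phi\ge r^2$ on the support of $\pi_r$,
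$$
a(s)=\sum_{i=1}^\nu s^{-i-1/2}\int_{[0,\infty)}e^{-z/s}\mu_i(dz)
$$
with positive measures $\mu_i$. Differentiating gives $|(s\partial_s)^ka(s)|\lesssim a(2s)\lesssim a(s)$. ∎

## 6. Proof of Theorem 2

Take $\sigma_0^2=6(N+3)$. Put $L=1$ on $\mathbb H^n$ and $\mathbb R^n$, and $L=\log\sigma$ otherwise. By (6) and (14), it suffices to show that
$$
\int_{\mathbb R}Re^{-\Theta}dy=\frac{\sqrt{2\pi}}\sigma+O(L^2\sigma^{-3}). \tag{23}
$$
By (15) and (16), the range $|y|\ge1$ contributes $O(e^{-\sigma^2/6})$.

Let $|y|\le1$. Then $\Lambda(s_*e^{\varepsilon y})\lesssim\sigma^2/\varepsilon^2$. Since $\varepsilon\log(1/\varepsilon)$ is bounded, $\varepsilon\log\Lambda(s_*e^{\varepsilon y})\lesssim\log\sigma$. Lemma 5 and (13) now give $|R'|\lesssim L$ and $|R''|\lesssim L^2$. Thus
$$
R(y)=1+R'(0)y+O(L^2y^2),\qquad R(y)=O(1).
$$
By (16), $\Theta(y)=\frac12\sigma^2y^2+\Theta_3y^3+O(\sigma^2y^4)$ with $|\Theta_3|\le\sigma^2$, and $\Theta(y)\ge\sigma^2y^2/3$. Apply the inequality $|e^{-E}-1+E|\le E^2\max(1,e^{-E})$ with $E=\Theta(y)-\frac12\sigma^2y^2$. This gives
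$$
e^{-\Theta(y)}=e^{-\sigma^2y^2/2}(1-\Theta_3y^3)+O\big((\sigma^2y^4+\sigma^4y^6)\,e^{-\sigma^2y^2/3}\big).
$$
Multiply the two expansions and integrate over $[-1,1]$. The odd terms $R'(0)y$ and $\Theta_3y^3$ integrate to zero. The leading term gives $\sqrt{2\pi}/\sigma+O(\sigma^{-3})$. Every other term is $O(L^2\sigma^{-3})$. This proves (23).

The statement about $Y/Z$ follows because $s_*$ and $\sigma$ do not depend on $j$. ∎

## 7. Proof of Theorem 3

In this section $C$ may depend on the sequence. Since $\varepsilon^2\rho r\le\sigma^2$, we have $\varepsilon\to0$. With $\chi(u)=e^u-1-u\ge0$,
$$
\psi(u)-\psi(0)=(B-A)u+A\chi(-u)+B\chi(u). \tag{24}
$$
By Lemma 5,
$$
\Big|\log\frac{a(Te^{-u})}{a(T)}\Big|\lesssim|u|\big(|u|+\log(2+A+B)\big). \tag{25}
$$

### Proof of (a)

Put $b=\varepsilon(B-A)$ and $c=\varepsilon^2\sqrt{AB}\le\sigma^2/2$. From $\sqrt A\le\sqrt B+C$ and $AB\to\infty$ we get $B\to\infty$ and $A-B\le C\sqrt B$. It follows that $b\ge-C\sqrt c$.

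If $b>0$, then $v_*>0$, and (16) gives
$$
b=-\Psi'(0)=\int_0^{v_*}\Psi''\le\sigma^2w\le\sigma^4 .
$$
So $b$ and $c$ are bounded. It suffices to treat subsequences along which $(b,c)\to(b_0,c_0)$. Since $\varepsilon^2(B-A)=\varepsilon b\to0$, both $\varepsilon^2A$ and $\varepsilon^2B$ tend to $c_0$.

Take $u=-\varepsilon V$ in (24) and (25). Since $V\to V_1$ and $A+B\le C\varepsilon^{-2}$, we obtain
$$
\frac{f(Te^{\varepsilon V})}{f(T)}\longrightarrow e^{b_0V_1-c_0V_1^2}\qquad\text{almost surely}.
$$
We now dominate this ratio.

- If $V\ge0$, then (H) and (24) bound it by $Ne^{(N+|b|)V}$. This is at most $N\max(1,\mathbf e)^C$, because $V\le\log\mathbf e$.
- If $V\le0$, then $u\ge0$, and the ratio is at most $N\exp(Nu+C\sqrt B\,u-Bu^2/2)\le C$.

Likewise $e^{bV_1-cV_1^2}\le C\max(1,\mathbf e)^C$, because $-C\sqrt c\le b\le C$. By dominated convergence, $K_j/f(T)$ and $\Omega(b,c)$ both tend to $\Omega(b_0,c_0)\in(0,\infty)$. This proves (a).

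### Proof of (b)

We use the notation of §4.4, which applies because $\xi\to\infty$. Put
$$
S=\frac{\varepsilon T}{(T-s_0)^2}\int_0^\infty f=\frac\varepsilon{\theta^2}\int_{\mathbb R}F\ \ge\ \frac{\varepsilon J}{\theta^2}.
$$
We have $\varepsilon/\theta\to0$. Indeed, $\varepsilon/\theta\le2\varepsilon$ if $\theta\ge\frac12$. Otherwise $A\le\rho r$, and $\varepsilon/\theta=\varepsilon\sqrt A/\xi\le\sigma/\xi$.

Let $\kappa=\theta/\xi^3=\eta/\xi^2$. We split (6) according to the value of $u=-\varepsilon V$.

*The range $u\ge\theta/4$.* By Lemma 4(iii), its contribution is
$$
(1+o(1))\int_{\theta/4}^\infty\frac{\varepsilon F(u)}{(1-e^{-u})^2}\,du .
$$
By (20), the variable $\sqrt{\rho r}\,(u-u_0)$ is tight under the probability measures $F(u)\,du/\int_{\mathbb R}F$. Moreover,
$$
\frac{1-e^{-u}}\theta=1+\frac{1-\theta}\theta\,(1-e^{u_0-u}),\qquad\frac{1-\theta}{\theta\sqrt{\rho r}}\le\frac1\xi .
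$$
So $(1-e^{-u})/\theta\to1$ in probability. In particular, $u\ge\theta/4$ with probability tending to one. Since $\theta/(1-e^{-u})$ is uniformly bounded for $u\ge\theta/4$, the contribution of this range is $(1+o(1))S$.

*The range $\kappa\le u\le\theta/4$.* By (22), its contribution is
$$
\lesssim W(\kappa)\,e^{-\xi^2/16}J\lesssim\xi^6e^{-\xi^2/16}S=o(S).
$$

*The range $u\le\kappa$.* Here $f(Te^{-u})\lesssim f(T)$, by (18) and (22). For $|u|\le\kappa$, (24) gives
$$
|\psi(u)-\psi(0)|\lesssim A\theta\kappa+A\kappa^2\lesssim1/\xi .
$$
Also $\kappa\log(2+A+B)\le A^{-1/2}\log(2+2A)\to0$. By (25), it follows that $f(Te^{-u})/f(T)\to1$ uniformly for $|u|\le\kappa$. By (12), the contribution of this range is therefore
$$
f(T)\big(1+o(1)+O(\varepsilon/\kappa)\big).
$$
Finally, $\eta\le\theta/4$, so (18) and (22) give $\eta f(T)\lesssim\int_0^\eta F\lesssim e^{-\xi^2/16}J$. Since $\eta\kappa=\theta^2/\xi^4$,
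$$
f(T)\,\varepsilon/\kappa\lesssim\xi^4e^{-\xi^2/16}S=o(S).
$$

Adding the three contributions gives $K_j=(1+o(1))(f(T)+S)$. ∎
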